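\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ex}{\mathbf e}

\begin{document}

\title[Frieze patterns and their entries]{Almost every frieze pattern is determined by its entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost every Conway--Coxeter frieze pattern can be recovered, up to symmetry, from the unordered list of its entries. We also show that the logarithms of the entries of a random frieze pattern converge, after rescaling, to the Brownian tree, with fluctuations given by the Brownian snake. For frieze patterns of type $D_N$ we find the scaling limit and the limiting proportion which come from tagged triangulations.
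\end{abstract}

\maketitle

\section{Introduction}

A \emph{frieze pattern of order $N$} can be described as a symmetric array of integers $m_{ij}$, $i,j\in\Z/N$, with $m_{ii}=0$ and $m_{i,i+1}=1$, such that
$$m_{ij}>0\quad\text{and}\quad m_{ij}m_{i+1,j+1}-m_{i,j+1}m_{i+1,j}=1\qquad(i\neq j).$$
By a theorem of Conway and Coxeter~\cite{cc}, these arrays correspond bijectively to the triangulations of an $N$-gon. Broline, Crowe and Isaacs~\cite{bci} showed that $m_{ij}$ counts matchings between vertices and triangles.

Baur and Marsh~\cite{bm} carried the matching numbers over to the punctured disc and obtained frieze patterns of type $D_N$. In the first version of their paper they conjectured that all such patterns come from tagged triangulations. Thomas found further patterns (see the appendix to~\cite{bm}), and Fontaine and Plamondon~\cite{fp} completed the classification. For the largest entries that can occur in a frieze pattern, see~\cite{zhang} and the references there.

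Here we ask what the entries look like for most triangulations, and how much they remember. If the position of each matching number is known, the triangulation is easily read off. We show that the positions are almost never needed. By the \emph{spectrum} of a frieze pattern we mean the multiset of the $m_{ij}$ over all unordered pairs $\{i,j\}$ of distinct vertices. A \emph{random} frieze pattern is one chosen uniformly among those of the given order or type.

\medskip
\noindent{\bf Theorem A.}
\emph{Let $F$ be a random frieze pattern of order $N$. With probability tending to $1$ as $N\to\infty$, every frieze pattern with the same spectrum as $F$ is obtained from $F$ by a rotation or a reflection of the $N$-gon.}
\medskip

The second pattern in Theorem A is arbitrary, not random. The entries are lambda lengths of arcs in an ideal polygon, so this is an arithmetic counterpart of Wolpert's theorem that a generic hyperbolic surface is determined by its length spectrum~\cite{wolpert}. It is also close to the reconstruction of generic point sets from unlabelled distances by Boutin and Kemper~\cite{bk}. From these works we take the idea of recovering labels from algebraic relations. In our situation there are no parameters to perturb, and accidental relations between integers have to be excluded by counting.

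Our second result describes the size of the entries. Let $\ell_{ij}$ be the number of triangles crossed on the way from the side $\{i,i+1\}$ to the side $\{j,j+1\}$. Let $\ex$ be a normalised Brownian excursion, and for $s\le t$ put
$$d(s,t)=d(t,s)=\ex(s)+\ex(t)-2\min_{[s,t]}\ex .$$
This is the distance in the Brownian tree. Given $\ex$, let $W$ be the continuous centred Gaussian process on $[0,1]^2$ for which the covariance of $W(s,t)$ and $W(s',t')$ is the length of the common part of the geodesics $[s,t]$ and $[s',t']$ in that tree. The process $W(0,\cdot)$ is the head of the Brownian snake~\cite{legall}. We read $\log m_{ii}$ as $0$ when $m_{ii}=0$.

\medskip
\noindent{\bf Theorem B.}
\emph{There are constants $\gamma,\sigma>0$ such that, for a random frieze pattern of order $N$ and with $i=\lfloor Ns\rfloor$, $j=\lfloor Nt\rfloor$,
$$\left(\frac{\log m_{ij}}{\gamma\sqrt{8N}},\ \frac{\log m_{ij}-\gamma\ell_{ij}}{\sigma(8N)^{1/4}}\right)\longrightarrow\big(d(s,t),\,W(s,t)\big)$$
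in distribution, for uniform convergence on $[0,1]^2$.}
\medskip

In particular, the logarithm of the largest entry, divided by $\gamma\sqrt{8N}$, tends in distribution to the diameter of the Brownian tree. The constants $\gamma\approx0.396$ and $\sigma\approx0.149$ are those in the central limit theorem of Bettin, Drappeau and Spiegelhofer for the Stern sequence~\cite{bds}. The first component follows from the work of Aldous~\cite{aldous93,aldous94} by a comparison of two distances along the branches of a tree, in the spirit of~\cite{chk}. The second is an analogue of Marckert's theorem on globally centred snakes~\cite{marckert}, but here each displacement depends on the whole ancestral line.

A frieze pattern of type $D_N$ has entries $m_{ij}$ for $i<j<i+N$, with indices taken up to a simultaneous shift by $N$, and two further rows $m_{i0}$ and $m_{ii}$, where $0$ denotes the puncture~\cite{bm}. Let $\widetilde\ex$ be the $1$-periodic extension of $\ex$, translated by an independent uniform amount. Let $E=\sum_{a\ge1}(2^a-1)^{-1}$.

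\medskip
\noindent{\bf Theorem C.}
\emph{Consider a random frieze pattern of type $D_N$.}

(a) \emph{The probability that it comes from a tagged triangulation tends to $3/(2E)\approx0.934$.}

(b) \emph{Let $i=\lfloor Ns\rfloor$ and $j=\lfloor Nt\rfloor$ with $i<j<i+N$. After division by $\gamma\sqrt{8N}$, the functions $\log m_{ij}$, $\log m_{i0}$, $\log m_{ii}$ converge jointly in distribution, uniformly in $s$ and $t$, to $\widetilde\ex(s)+\widetilde\ex(t)-2\min_{[s,t]}\widetilde\ex$, $\widetilde\ex(s)$ and $\widetilde\ex(s)$ respectively.}
\medskip

Part (a) is a quick consequence of~\cite{fp}. All of our results concern typical patterns, and none is a new classification. We have not been able to decide whether Theorem A holds without exceptions. In type $D$ exceptions do occur.

Section 2 expresses the entries through words in two matrices, and Section 3 finds the distribution of these words. Theorems A, B and C are proved in Sections 4, 5 and 6. Section 7 exhibits two patterns of type $D_{12}$ with the same entries.

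\section{Notation and definitions}

The letters $C,c$ denote positive constants which may change from line to line. We say that an event holds \emph{with high probability} if its probability tends to $1$ as $N\to\infty$. We use the Conway--Coxeter correspondence in the following standard form.

\begin{theorem}[\cite{cc}]\label{thm:cc}
Let $(m_{ij})$ be the frieze pattern of a triangulation $\T$ of the $N$-gon. There are vectors $v_i\in\Z^2$, $i\in\Z$, such that $v_{i+N}=-v_i$ and $\det(v_i,v_j)=m_{ij}$ for $i\le j\le i+N$. If $a<c<b<a+N$ are the vertices of a triangle of $\T$, then $v_c=v_a+v_b$. Moreover
\begin{equation}\label{eq:rec}
v_{i-1}+v_{i+1}=q_iv_i,
\end{equation}
where $q_i$ is the number of triangles at $i$.
\end{theorem}

The $N$ lines $\mathbb Rv_i$ are distinct and cyclically ordered. If $xy$ is a side or a diagonal of $\T$ and $z\ne x$, then
\begin{equation}\label{eq:neighbour}
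m_{yz}\le N\,m_{xz}.
\end{equation}
To see this, apply~\eqref{eq:rec} in a subpolygon cut off by $xy$ which contains $z$.

\begin{definition}
\emph{Side $i$} is the side $\{i,i+1\}$. Let $i<j<i+N$, and walk from side $i$ to side $j$ through the triangles of $\T$, starting at the edge $(a,b)=(i+1,i+N)$. A triangle $a<c<b$ entered through $(a,b)$ is left through $(c,b)$ or through $(a,c)$. We record, respectively, the letter
$$L=\begin{pmatrix}1&0\\1&1\end{pmatrix}\qquad\text{or}\qquad R=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
This gives a word $w_{ij}$ of length $\ell_{ij}$. For any word $w$ we write $|w|$ for its length, $M(w)$ for the product of its letters, and $m(w)$ for the top left entry of $M(w)$.
\end{definition}

Each step multiplies $(v_a,v_b)$ on the right by the recorded letter. Therefore
\begin{equation}\label{eq:word}
(v_j,v_{j+1})=(v_{i+1},v_{i+N})\,M(w_{ij}),\qquad m_{ij}=m(w_{ij}).
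\end{equation}
Walking backwards reverses the word and exchanges $L$ with $R$, so it transposes the matrix. We recall that distinct words have distinct matrices. The entries of $M(w)$ are at most $\phi^{|w|}$, where $\phi=(1+\sqrt5)/2$.

\begin{lemma}\label{lem:mult}
The off-diagonal entries of $M(w)$ are at most $|w|\,m(w)$. Consequently
$$m(w)m(w')\le m(ww')\le(1+|w||w'|)\,m(w)m(w').$$
\end{lemma}

\begin{proof}
Let $(\alpha,\beta)$ be the first row of $M(w)$. Appending $R$ increases $\beta/\alpha$ by $1$, and appending $L$ does not increase it. So $\beta\le|w|\alpha$. The other entry is bounded by transposing. The inequalities follow by matrix multiplication.
\end{proof}

\section{Random words and random triangulations}

The first lemma belongs to the classical theory of products of random matrices; see also~\cite{bds}. We give a short proof by Gordin's martingale method.

\begin{lemma}\label{lem:clt}
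There are $\gamma,\sigma>0$ with the following properties. Put $X(w)=\log m(w)-\gamma|w|$, and let $X^*(w)$ be the maximum of $|X|$ over all consecutive subwords of $w$. If $w$ is a uniform word of length $n\ge1$, then:

(a) $X(w)/(\sigma\sqrt n)$ tends in distribution to a standard Gaussian;

(b) $\EE\,X^*(w)^{16}\le Cn^{8}$;

(c) $\PP(\log m(w)\le\gamma n/2)\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
Follow the first row $(\alpha,\beta)$ of the product, and put $x=\beta/(\alpha+\beta)$. The letter $L$ multiplies $\alpha+\beta$ by $1+x$ and replaces $x$ by $x/(1+x)$. The letter $R$ multiplies it by $2-x$ and replaces $x$ by $1/(2-x)$. Let $P$ be the transition operator of this chain on $[0,1]$. Since
$$\tfrac12\big((1+x)^{-2}+(2-x)^{-2}\big)\le\tfrac58,$$
the operator $P$ contracts Lipschitz constants by the factor $5/8$. So, for Lipschitz $f$, the functions $P^kf$ converge uniformly and exponentially fast to $\nu(f)$, where $\nu$ is the stationary measure.

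Put $u(x)=\frac12\log((1+x)(2-x))$, $\gamma=\nu(u)>0$ and $\psi=\sum_{k\ge0}(P^ku-\gamma)$. After $k$ letters, the quantity $\log(\alpha+\beta)-\gamma k+\psi(x)$ is a martingale. Its increments are $\pm h(x)$ for a Lipschitz function $h$. By Lemma~\ref{lem:mult} it differs from $X$ by $O(\log(k+2))$. Azuma's inequality gives (c). Its maximal form, together with Lemma~\ref{lem:mult}, gives (b).

The average of the conditional variances $h(x)^2$ tends in $L^2$ to $\sigma^2=\nu(h^2)$, because their correlations decay exponentially. So (a) follows from the martingale central limit theorem once we know that $\sigma>0$. The images of $[0,1]$ under the words of length $k$ cover $[0,1]$, have length at most $1/(k+1)$, and have positive measure. Thus $\nu$ has full support. If $\sigma=0$, then $h=0$, and $\log(\alpha+\beta)-\gamma k$ is bounded over all words. The words $L^k$ show that it is not.
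\end{proof}

A \emph{hanging polygon} is a triangulated polygon with a distinguished side, called its base. Its \emph{size} is the number of its other sides. We also allow a single edge, of size $1$. Hanging polygons correspond to binary trees, so the number of sequences of $a$ of them with total size $n$ is
$$f(a,n)=\frac{a}{2n-a}\binom{2n-a}{n}\qquad(1\le a\le n).$$
Also $f(0,0)=1$, and $f=0$ in the remaining cases. The $N$-gon has $f(1,N-1)\asymp4^NN^{-3/2}$ triangulations. Put $g(a,n)=2^a4^{-n}f(a,n)$. For $1\le a\le n$, the usual Gaussian bound for binomial coefficients and a direct computation give
\begin{equation}\label{eq:g}
g(a,n)\le C\,a\,n^{-3/2}e^{-ca^2/n},\qquad
\frac{g(a+1,n)}{g(a,n)}=\frac{2(a+1)(n-a)}{a(2n-a-1)}.
\end{equation}

\begin{definition}
Mark $k\ge2$ distinct sides of a triangulated $N$-gon, in a given order. The walks between them span a plane subtree of the dual tree. Suppressing its vertices of degree two gives its \emph{shape}. The triangles met by the walks consist of $k-2$ \emph{branch triangles} and $2k-3$ \emph{strips}, one for each edge of the shape. Strips may be empty. After orienting the edges of the shape, each strip has a word. Each triangle in a strip has one edge which the walks do not cross, and this edge is the base of a hanging polygon.
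\end{definition}

The word between two marked sides is made of words of strips, each read in one of its two directions. They are separated by single letters at the branch triangles, and these letters depend only on the shape.

\begin{lemma}\label{lem:skeleton}
Fix $k\ge2$. Choose a triangulation and $k$ distinct marked sides uniformly at random.

(a) Given the shape and the lengths of the strips, the letters of the strips are independent and uniform.

(b) A given shape, with given lengths of sum $n$, has probability at most $CN^{1-k}ne^{-cn^2/N}$ when $N$ is large.

(c) Fix the positions of the marked sides, and let $n_1,\dots,n_k$ be the numbers of unmarked sides in the gaps between them. The number of triangulations with a given compatible shape and given words is $\prod_rf(a_r,n_r)$. Here $a_r$ is the number of hanging polygons in gap $r$.
\end{lemma}

\begin{proof}
Up to rotation, a marked triangulation is the same as a shape, a word for each strip, and a hanging polygon for each letter, with total size $N-k$. The letter only says on which side of the strip the polygon is attached. The number $f(n,N-k)$ of choices of polygons does not depend on the letters, which gives (a). The probability in (b) is
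$$\frac{2^nf(n,N-k)}{f(1,N-1)\,(N-1)\cdots(N-k+1)},$$
and we apply~\eqref{eq:g}. In (c), the total size is prescribed separately in each gap.
\end{proof}

\section{Recovering a frieze pattern from its spectrum}

We first show that a random product of $L$ and $R$ is unlikely to satisfy a linear equation. The bound has to be uniform in the coefficients.

\begin{lemma}\label{lem:hyper}
Let $\Phi$ be a nonzero polynomial in the entries of $2\times2$ matrices $G_1,\dots,G_t$, of degree at most one in each matrix. Let $w_1,\dots,w_t$ be independent uniform words with fixed lengths, all at least $K$. Then
$$\PP\big(\Phi(M(w_1),\dots,M(w_t))=0\big)\le C\,t\,(0.9)^K,$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $t=1$, let the word have length $n$, and put $B=\phi^n$. We count the matrices in $SL_2(\Z)$ with entries in $[0,B]$ on which $\Phi$ vanishes. They lie in a proper affine subspace. By Cramer's rule, they therefore satisfy a nontrivial equation
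$$\lambda_1x+\lambda_2y+\lambda_3z+\lambda_4u=\lambda_0$$
with integer coefficients of size $B^{O(1)}$. We have named the entries so that $\lambda_4\ne0$ and $xu-yz=\varepsilon$, for a fixed sign $\varepsilon$. Then $u$ is determined by $x,y,z$. Multiplying by $\lambda_4x$ and eliminating $xu$, we obtain
$$(\lambda_4y+\lambda_3x)(\lambda_4z+\lambda_2x)=Q(x),\qquad
Q(x)=(\lambda_2\lambda_3-\lambda_1\lambda_4)x^2+\lambda_0\lambda_4x-\varepsilon\lambda_4^2 .$$
As $Q(0)\ne0$, there are at most two $x$ with $Q(x)=0$, and each gives $O(B)$ pairs $(y,z)$. Every other $x$ gives $B^{o(1)}$ pairs, by the divisor bound. So there are at most $B^{1+o(1)}\le C(1.8)^n$ solutions among the $2^n$ words.

In general, regard $\Phi$ as an affine function of $G_t$. Apply induction to one of its nonzero coefficients, and then apply the case $t=1$.
\end{proof}

\begin{definition}
Put $K=\lceil80\log N\rceil$ and $S=2^{30K}$. A pair $P=\{i,j\}$ of distinct vertices is \emph{large} if $m_P:=m_{ij}\ge S$, and \emph{small} otherwise. It is \emph{near} if $\ell_{ij}<5K$.
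\end{definition}

The number $S$ is bounded by a fixed power of $N$. A large pair has $\ell_{ij}\ge30K$. The next result says that a random pattern has no accidental relations among its large entries.

\begin{prop}\label{prop:generic}
With high probability, a random frieze pattern of order $N$ has the following properties.

(1) Suppose that $P_1,P_2,P_3$ are distinct large pairs and $m_{P_1}+m_{P_3}=q\,m_{P_2}$ for an integer $1\le q\le N$. Then $P_r=\{z,y_r\}$ for a common vertex $z$, and the pairs $\{y_r,y_{r'}\}$ are near. Taking $z<y_r<z+N$, we have
$$v_{y_1}+v_{y_3}=q\,v_{y_2}.$$

(2) Suppose that $P_1,P_2$ are large and $m_{P_1}=\delta\,m_{P_2}$, where $\delta=1$ or $\delta=m_{P_3}$ for a near pair $P_3$. Then $P_1=P_2$.

(3) At most $N^{1.01}$ pairs have $m_P\le NS^2$.
\end{prop}

\begin{proof}
\noindent{\bf Proof of (1) and (2):}
For each vertex $i$ occurring in the relation, mark side $i$. There are at most six marked sides, so a walk between two of them uses at most five strips and four branch triangles. Call a strip \emph{long} if its length is at least $K$ in case (1), and at least $5K$ in case (2). The walk of a large pair uses a long strip. In case (2), the walk of $P_3$ uses none.

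Keep the shape, the lengths and the words of the other strips fixed, and replace the matrix of each long strip by a matrix of indeterminates. By~\eqref{eq:word}, the relation becomes $\Phi=0$, where $\Phi$ has degree at most one in each of these matrices. In case (2), the factor $\delta$ is now a constant.

By Lemmas~\ref{lem:skeleton}(a) and~\ref{lem:hyper}, for uniformly chosen marked sides, the probability that $\Phi$ is a nonzero polynomial and the relation holds is at most $C(0.9)^K$. There are $O(N^7)$ choices for the pairs and for $q$, and $N^7(0.9)^K\to0$. So, with high probability, every relation as in (1) or (2) has $\Phi$ identically zero. It remains to analyse this case.

The polynomial of a large pair is nonzero, and it is multilinear in exactly the matrices of the long strips on its walk. There are only two or three terms, all with nonzero coefficients. They can cancel only if all the walks use the same long strips. Since the shape is a tree, the walks then share the whole segment from the first long strip to the last. Orient them all in the same direction along this segment, and write $P_r=(i_r,j_r)$ accordingly. Then
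$$m_{P_r}=\alpha_r^{T}Y\beta_r .$$
Here $Y$ is the product along the common segment. The vector $\alpha_r^T$ is the first row of the product before the segment, and $\beta_r$ is the first column of the product after it.

As in~\eqref{eq:word}, the vector $\beta_r$ gives the coordinates of $\pm v_{j_r}$ in the basis attached to the last edge of the segment. So $\beta_r$ and $\beta_{r'}$ are proportional only if $j_r=j_{r'}$ as vertices, and in that case they are equal. Reversing the direction gives the same statement for the $\alpha_r$ and the $i_r$.

The matrix $Y$ takes all values as the indeterminates vary. In case (2) we obtain $\alpha_1\beta_1^T=\delta\alpha_2\beta_2^T$, and hence $P_1=P_2$. In case (1) we obtain
$$\alpha_1\beta_1^T+\alpha_3\beta_3^T=q\,\alpha_2\beta_2^T.$$
A sum of two matrices of rank one has rank one only if they have the same column space or the same row space. So all the $\alpha_r$ are proportional, or all the $\beta_r$ are. After reversing the direction if necessary, we may assume the former. Then $i_1=i_2=i_3=z$ and $\beta_1+\beta_3=q\beta_2$. This is the required relation between the $v_{y_r}$, with $y_r=j_r$. The walks between the $y_r$ use no long strip, so they have length less than $5K$.

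\smallskip
\noindent{\bf Proof of (3):}
By Lemma~\ref{lem:skeleton}(b), a uniform pair has $\ell_{ij}\le N^{0.004}$ with probability $O(N^{-0.992})$. By Lemmas~\ref{lem:skeleton}(a) and~\ref{lem:clt}(c), the probability that $\ell_{ij}>N^{0.004}$ and $m_{ij}\le NS^2$ decays faster than any power of $N$. So the expected number of pairs in question is $O(N^{1.008})$, and Markov's inequality applies.
\end{proof}

Theorem A is a consequence of Proposition~\ref{prop:generic} and the following deterministic statement.

\begin{theorem}
Let $N$ be sufficiently large, and let $F$ have properties (1)--(3) of Proposition~\ref{prop:generic}. Then any frieze pattern $F'$ with the same spectrum is a rotation or a reflection of $F$.
\end{theorem}

\begin{proof}
The pattern $F'$ also has order $N$. Denote its entries by $m'_{ab}$ and its vectors by $v'_a$. By (2), the large entries of $F$ are distinct. So there is a unique bijection $\pi$, from the large pairs of $F'$ to those of $F$, which preserves the entries. Property (3) depends only on the spectrum, so it holds for $F'$.

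A \emph{window} $(a,J)$ consists of a vertex $a$ of $F'$ and an interval $J\subset(a,a+N)$ of at least three integers, such that $\{a,b\}$ is large for all $b\in J$. Call an interval \emph{rich} if it contains distinct $b,b',b''$ such that $\{b,b'\}$ and $\{b,b''\}$ are large in $F'$.

\smallskip
\noindent{\bf Step 1: a window gives a linear map.}
Let $(a,J)$ be a window. By~\eqref{eq:rec}, any three consecutive entries $m'_{ab}$ with $b\in J$ satisfy a relation as in (1). The images under $\pi$ of the three pairs therefore have a common vertex. Successive triples overlap in two pairs, so this vertex $z$ is the same throughout $J$. Write $\pi\{a,b\}=\{z,y(b)\}$ with $z<y(b)<z+N$.

By (1), the vectors $v_{y(b)}$ satisfy the same recurrence as the $v'_b$. Two consecutive $v'_b$ form a basis of $\Z^2$. So there is an integer matrix $A$ with
$$Av'_b=v_{y(b)}\qquad(b\in J).$$
Moreover $\delta=|\det A|=m_{y(b),y(b+1)}$ is the entry of a near pair.

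Suppose that $b,b'\in J$ form a large pair. Then $m_{y(b),y(b')}=\delta m'_{bb'}=\delta m_{\pi\{b,b'\}}$. By (2),
\begin{equation}\label{eq:pi}
\pi\{b,b'\}=\{y(b),y(b')\}\qquad\text{and}\qquad\delta=1.
\end{equation}
In particular $A\in GL_2(\Z)$ if $J$ is rich. We also have $\det(v_z,Av'_b)=m'_{ab}=\det(v'_a,v'_b)$ for all $b\in J$. So, for rich $J$,
\begin{equation}\label{eq:centre}
Av'_a=\pm v_z .
\end{equation}

\smallskip
\noindent{\bf Step 2: comparing windows.}
Let $(a,J)$ and $(a_0,J_0)$ be windows, with $J$ rich and $J\subset J_0$ modulo $N$. Let $A$ and $A_0$ be their matrices, and take $b,b',b''\in J$ as in the definition of richness. By~\eqref{eq:pi}, the vertex $y(b)$ is the common vertex of $\pi\{b,b'\}$ and $\pi\{b,b''\}$. The remaining vertices of these pairs are $y(b')$ and $y(b'')$. This description does not involve the window. Hence $A$ and $A_0$ have the same effect on three distinct lines, and so they are proportional. Both lie in $GL_2(\Z)$, so $A=\pm A_0$.

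\smallskip
\noindent{\bf Step 3: finding windows.}
By (3), some vertex $a_0$ of $F'$ lies in at most $2N^{0.01}$ small pairs. So there is a window $(a_0,J_0)$ with $|J_0|\ge N^{0.98}$.

Let $a$ be any vertex. If $\{a,b\}$ and $\{a,b'\}$ are small, then the Ptolemy relation and~\eqref{eq:neighbour} give
$$m'_{bb'}=|m'_{ab}m'_{a+1,b'}-m'_{ab'}m'_{a+1,b}|\le NS^2.$$
By (3), there are therefore at most $2N^{0.505}$ vertices $b$ with $\{a,b\}$ small. Remove these vertices, and $a$ itself, from $J_0$. What is left is a union of $O(N^{0.505})$ intervals, of total size at least $N^{0.98}/2$. By the Cauchy--Schwarz inequality, at least $N^{1.4}$ pairs have both members in the same interval.

If no interval were rich, the large pairs among these would be pairwise disjoint. There would then be at least $N^{1.4}-N$ small pairs, contrary to (3). So there is a window $(a,J)$ with $J\subset J_0$ rich.

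\smallskip
By Step 2 and~\eqref{eq:centre}, the matrix $A_0\in GL_2(\Z)$ sends every $v'_a$ to some $\pm v_z$. It thus induces a bijection from the vertices of $F'$ to those of $F$. This bijection preserves the entries, which are absolute values of determinants. It preserves or reverses the cyclic order, because it comes from a projective transformation of the lines. Hence it is a rotation or a reflection.
\end{proof}

\section{The scaling limit in the unpunctured case}

We root the dual tree at side $0$. It is then a uniform binary tree with $N-1$ leaves. By Aldous's theorem~\cite{aldous93,aldous94}, its contour function, with time scaled to $[0,1]$ and height divided by $\sqrt{8N}$, converges in distribution to $\ex$. The contour has $4N+O(1)$ steps. It visits leaf $i$ at time $4i+O(H)$, where $H$ is the height of the tree. Hence
\begin{equation}\label{eq:aldous}
\ell_{\lfloor Ns\rfloor,\lfloor Nt\rfloor}/\sqrt{8N}\longrightarrow d(s,t)
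\end{equation}
in distribution, for uniform convergence. By~\eqref{eq:word}, the second component in Theorem B is
$$W_N(s,t)=\frac{X(w_{\lfloor Ns\rfloor,\lfloor Nt\rfloor})}{\sigma(8N)^{1/4}}.$$
It is enough to prove that $W_N\to W$ jointly with~\eqref{eq:aldous}.

\begin{lemma}\label{lem:tight}
The processes $W_N$ are asymptotically equicontinuous in probability.
\end{lemma}

\begin{proof}
Let $1\le r\le N/2$, and let $w$ be a word of length $n$ with $a$ letters $L$. By Lemma~\ref{lem:skeleton}(c) and~\eqref{eq:g},
$$\PP(w_{i,i+r}=w)=\frac{f(a,r-1)f(n-a,N-r-1)}{f(1,N-1)}\le C\,2^{-n}n^2r^{-3/2}e^{-ca^2/r}.$$
The words with $a<n/4$ form a fraction at most $e^{-n/8}$ of all words of length $n$, and we always have $X^*(w)\le Cn$. Lemma~\ref{lem:clt}(b) now gives
$$\EE\,X^*(w_{i,i+r})^{16}\le C\sum_n\big(n^{10}r^{-3/2}e^{-cn^2/r}+n^{18}e^{-n/8}\big)\le Cr^4 .$$

Put $D(i,j)=X^*(w_{ij})+5\log N$ for $i\neq j$, and $D(i,i)=0$. By Lemma~\ref{lem:mult}, the function $X$ is additive under concatenation up to an error of $2\log N$, for words of total length at most $N$. It is also unchanged when a walk is reversed. Three distinct sides determine three strips and one branch triangle. Splitting the words at this triangle shows that $D$ is a metric, and that
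$$|X(w_{ik})-X(w_{jk})|\le2D(i,j)\qquad\text{for all }i,j,k.$$
The moment bound gives $\EE\,(N^{-1/4}D(i,i+r))^{16}\le C(r/N)^2$. Kolmogorov's dyadic chaining argument, which uses only the triangle inequality, then yields
$$\lim_{\eta\to0}\limsup_{N\to\infty}\PP\Big(\max_{|i-j|\le\eta N}D(i,j)>\varepsilon N^{1/4}\Big)=0$$
for every $\varepsilon>0$. The lemma follows.
\end{proof}

The letters also affect the positions of the marked sides. We check that this dependence disappears in the limit.

\begin{lemma}\label{lem:indep}
Fix $k\ge2$, and mark $k$ distinct uniform sides. Condition on their positions, on the shape and on the lengths of the strips. The total variation distance between the conditional law of the words and the uniform law tends to $0$ in probability.
\end{lemma}

\begin{proof}
Consider the event that every gap has size at least $N/A$ and every strip has length between $\sqrt N/A$ and $A\sqrt N$. By Lemma~\ref{lem:skeleton}(b), its probability is close to $1$ for all large $N$, provided that $A$ is large. We fix $A$ and work on this event.

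Call a family of words \emph{balanced} if, in each strip, the number of letters $L$ is within $N^{1/3}$ of half the length. Under the uniform law, the family is balanced with high probability. By Lemma~\ref{lem:skeleton}(a) and Markov's inequality, its conditional probability of being balanced also tends to $1$ in probability.

The sum of the $a_r$ in Lemma~\ref{lem:skeleton}(c) is fixed by the lengths. So the conditional probability of a family is proportional to $\prod_rg(a_r,n_r)$. For balanced families each $a_r$ has order $\sqrt N$, and it varies by $O(N^{1/3})$ from one such family to another. By~\eqref{eq:g}, any two balanced families have conditional probabilities with ratio $1+O(N^{-1/6})$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have $W_N(0,0)=0$. By~\eqref{eq:aldous} and Lemma~\ref{lem:tight}, it is enough to identify a subsequential limit $(d,W')$, in which $W'$ is continuous.

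Let $U_1,U_2,\dots$ be uniform on $[0,1]$, independent of each other and of the triangulation. Mark the sides $\lfloor NU_1\rfloor,\dots,\lfloor NU_k\rfloor$, which are distinct with high probability. Let $w_e$ be the word of the strip $e$. Under the conditioning of Lemma~\ref{lem:indep}, the variables $X(w_e)/(\sigma\sqrt{|w_e|})$ are asymptotically independent standard Gaussians, by Lemma~\ref{lem:clt}(a). For two marked sides, $X(w_{ij})$ is the sum of the $X(w_e)$ along the walk, up to $O(\log N)$.

It follows that, given $U_1,\dots,U_k$ and their mutual distances under $d$, the array $(W'(U_a,U_b))_{a,b\le k}$ is centred Gaussian. Its covariances are the lengths of the intersections of the geodesics. Now fix a subarray and let $k\to\infty$. The $U_a$ are almost surely dense, so in the limit we are conditioning on $d$ and on all the $U_a$. By martingale convergence, the subarray keeps the same conditional law. By continuity, $(d,W')$ has the law of $(d,W)$.
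\end{proof}

\section{Frieze patterns of type $D_N$}

Let $\T$ be a triangulation of the punctured disc with $N$ boundary vertices and $k$ arcs at the puncture. Write $\mu_{ij}$, $\mu_{i0}$ and $\mu_{ii}=k\mu_{i0}$ for its matching numbers, as defined in~\cite{bm}.

\begin{theorem}[\cite{bm,fp}]\label{thm:fp}
The frieze patterns of type $D_N$ correspond bijectively to the pairs $(\T,h)$, where $h$ is a positive divisor of $k$. The entries are $m_{ij}=\mu_{ij}$, $m_{i0}=h\mu_{i0}$ and $m_{ii}=(k/h)\mu_{i0}$. The pattern comes from a tagged triangulation exactly when $h=1$ or $h=k$. There are $t_k=\binom{2N-k-1}{N-1}$ triangulations with a given $k$.
\end{theorem}

\begin{proof}[Proof of Theorem C]
\noindent{\bf Proof of (a):}
The ratio $t_{k+1}/t_k=(N-k)/(2N-k-1)$ is at most $1/2$, and it tends to $1/2$ for fixed $k$. Also $\sum_k\sum_{h\mid k}2^{-k}=E$. By dominated convergence, each pair $(k,h)$ has limiting probability $2^{-k}/E$. The pairs with $h\in\{1,k\}$ contribute
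$$\frac1E\Big(\frac12+2\sum_{k\ge2}2^{-k}\Big)=\frac3{2E}.$$

\noindent{\bf Proof of (b):}
By the above, $k$ is bounded in probability. So we may fix $k$ and $h$, and work with the $\mu$'s. The triangulation consists of $k$ triangles at the puncture, each carrying a hanging polygon. List these polygons starting from a uniformly chosen one. The list is uniform among the $f(k,N)$ possibilities, and its starting vertex is uniform and independent of it. For fixed $n$, the $r$th polygon has size $N-n$ with probability
$$\frac{f(1,N-n)f(k-1,n)}{f(k,N)}\longrightarrow\frac{4^{-n}f(k-1,n)}{k\,2^{1-k}}.$$
These limits add up to $1$ over $r$ and $n$, since $\sum_n4^{-n}f(k-1,n)=2^{1-k}$. So one polygon $\Pi$ contains all the sides except for a number which is bounded in probability. Given its size, $\Pi$ is uniformly triangulated and uniformly placed. Theorem B therefore applies to it.

Cut the disc along an arc at the puncture, and glue four copies of the result in succession around the vertex $0$. This gives a triangulated polygon with $4N+2$ vertices. The $\mu_{ij}$ are entries of its frieze pattern, because both arrays are generated by the diamond rule from the same numbers of triangles at the vertices. The $\mu_{i0}$ are entries of it by their definition in~\cite{bm}. By~\eqref{eq:neighbour}, moving an index by one step changes the logarithm of an entry by $O(\log N)$. So we need only consider vertices in the copies of $\Pi$.

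Let $ab$ be the base of the copy containing $i$, with $a<b$. Then $0a$ and $0b$ are edges of the triangulation, so~\eqref{eq:neighbour} gives
$$\log\mu_{i0}=\log\mu_{ai}+O(\log N).$$
If $j$ lies in the same copy, then $\mu_{ij}$ is an entry of the frieze pattern of $\Pi$. If $j$ lies in a later copy, the Ptolemy relation in the unfolded polygon gives $\mu_{ij}=\mu_{i0}\mu_{bj}+\mu_{ib}\mu_{j0}$, where an entry with two equal indices is $0$. By~\eqref{eq:neighbour},
$$\log\mu_{ij}=\log\mu_{i0}+\log\mu_{j0}+O(\log N).$$
Theorem B for $\Pi$, with its base as side $0$, now gives the stated limits. The last case is the one in which $\widetilde\ex$ vanishes somewhere on $[s,t]$.
\end{proof}

For the unpunctured disc we know of no exception to Theorem A, and we propose the following.

\begin{conjecture}
Every Conway--Coxeter frieze pattern is determined by its spectrum, up to rotation and reflection.
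\end{conjecture}

\section{An Example}

The corresponding statement for the punctured disc is false. Start with a punctured octagon, with vertices labelled by $\Z/8$, and join every vertex to the puncture. Given a subset $I\subset\Z/8$ with four elements, attach a triangle to the side $\{p,p+1\}$ for each $p\in I$. This gives a triangulation $\T_I$ of a punctured disc with $12$ boundary vertices.

After unfolding, we may take the vectors of Theorem~\ref{thm:cc} to be, up to sign, $(0,1)$ at the puncture, $(1,x)$ at the original vertices, and $(2,2p+1)$ at the new ones. The matching numbers are then as follows.
\begin{itemize}
\item Arcs between two original vertices give each of $1,\dots,7$ eight times.
\item Arcs between an original vertex and a new one give each of $1,3,\dots,15$ eight times.
\item The row $\mu_{i0}$ contains $1$ eight times and $2$ four times, and $\mu_{ii}=8\mu_{i0}$.
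\item The arc from the new vertex at $p$ to the one at $p'$ gives $4r$, where $r\in\{1,\dots,7\}$ and $r\equiv p'-p\pmod 8$.
\end{itemize}
So the multiset of entries depends only on the differences of the elements of $I$. The sets
$$I=\{0,1,3,4\}\qquad\text{and}\qquad I'=\{0,1,2,5\}$$
form a classical homometric pair: both have the differences $1,1,2,3,3,4,4,5,5,6,7,7$. Their cyclic gaps are $(1,2,1,4)$ and $(1,1,3,3)$. Thus $\T_I$ and $\T_{I'}$ are not related by a rotation or a reflection, although their frieze patterns of type $D_{12}$ have the same entries with the same multiplicities.

\begin{thebibliography}{CHK15}

\bibitem[A93]{aldous93}
D. Aldous.
\textit{The continuum random tree III.}
Ann. Probab. \textbf{21} (1993), 248--289.

\bibitem[A94]{aldous94}
D. Aldous.
\textit{Triangulating the circle, at random.}
Amer. Math. Monthly \textbf{101} (1994), 223--233.

\bibitem[BM09]{bm}
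K. Baur and R. J. Marsh.
\textit{Frieze patterns for punctured discs}, with an appendix by H. Thomas.
J. Algebraic Combin. \textbf{30} (2009), 349--379.
First version: \textit{Ptolemy relations for punctured discs}, arXiv:0711.1443.

\bibitem[BDS19]{bds}
S. Bettin, S. Drappeau and L. Spiegelhofer.
\textit{Statistical distribution of the Stern sequence.}
Comment. Math. Helv. \textbf{94} (2019), 241--271.

\bibitem[BK04]{bk}
M. Boutin and G. Kemper.
\textit{On reconstructing $n$-point configurations from the distribution of distances or areas.}
Adv. in Appl. Math. \textbf{32} (2004), 709--735.

\bibitem[BCI74]{bci}
D. Broline, D. W. Crowe and I. M. Isaacs.
\textit{The geometry of frieze patterns.}
Geom. Dedicata \textbf{3} (1974), 171--176.

\bibitem[CC73]{cc}
J. H. Conway and H. S. M. Coxeter.
\textit{Triangulated polygons and frieze patterns.}
Math. Gaz. \textbf{57} (1973), 87--94 and 175--183.

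\bibitem[CHK15]{chk}
N. Curien, B. Haas and I. Kortchemski.
\textit{The CRT is the scaling limit of random dissections.}
Random Structures Algorithms \textbf{47} (2015), 304--327.

\bibitem[FP16]{fp}
B. Fontaine and P.-G. Plamondon.
\textit{Counting friezes in type $D_n$.}
J. Algebraic Combin. \textbf{44} (2016), 433--445.

\bibitem[LG05]{legall}
J.-F. Le Gall.
\textit{Random trees and applications.}
Probab. Surv. \textbf{2} (2005), 245--311.

\bibitem[M08]{marckert}
J.-F. Marckert.
\textit{The lineage process in Galton--Watson trees and globally centered discrete snakes.}
Ann. Appl. Probab. \textbf{18} (2008), 209--244.

\bibitem[W79]{wolpert}
S. Wolpert.
\textit{The length spectra as moduli for compact Riemann surfaces.}
Ann. of Math. \textbf{109} (1979), 323--351.

\bibitem[Z26]{zhang}
R. Zhang.
\textit{On maximal Dynkin friezes.}
Preprint, arXiv:2606.02870, 2026.

\end{thebibliography}
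\end{document}
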